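\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{rem}{\bf Remark}
\newtheorem{ex}{\bf Example}
\newcommand{\dleq}{\mathrel{\dot{\le}}}
\newcommand{\dgeq}{\mathrel{\dot{\ge}}}

\begin{document}

\title{The Diversity-Multiplexing Tradeoff of MIMO Dynamic Decode-and-Forward Relaying by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karmakar and Varanasi determined the diversity-multiplexing tradeoff of the dynamic decode-and-forward protocol on the half-duplex $(m,k,n)$ relay channel, using the asymptotic joint eigenvalue density of two correlated Wishart matrices. A short, self-contained proof of their theorem is given here for all antenna numbers and all multiplexing gains. It uses no eigenvalue density. Instead, Gaussian elimination with complete pivoting is run on two overlapping channel matrices at once. The elimination preserves volume and covers the channel space by boxes on which the mutual informations are constant to within a bounded error. The probability of a box is found by counting matrix entries, and Jensen's inequality identifies the dominant boxes.
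\end{abstract}

\section{Introduction}

A fading network can spend its antennas on rate or on reliability, and a relay adds to what can be spent. At high signal-to-noise ratio (SNR) the exchange is measured by the diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT}. This paper concerns the DMT of a source, a half-duplex relay and a destination, each with an arbitrary number of antennas.

The dynamic decode-and-forward (DDF) protocol, in which the relay listens until it can decode, was introduced and analyzed for single-antenna nodes in \cite{AES}. Yuksel and Erkip \cite{YE} studied multiple-antenna relays and identified the obstacle to computing half-duplex tradeoffs: the mutual information involves two dependent Wishart matrices. L\'ev\^eque, Vignat and Y\"uksel \cite{LVY} overcame it for static protocols through the asymptotics of spherical integrals. Karmakar and Varanasi \cite{KV} overcame it by expanding the determinantal densities of \cite{GS,CWZ} at high SNR. They then reduced a minimization over all eigenvalue exponents to one over two variables, and so obtained the DMT of the DDF protocol \cite[Theorem~4]{KV}. The same density underlies their later work \cite{KV2}. Special antenna configurations are solved explicitly in \cite{KV,KKY,YKC}.

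We prove \cite[Theorem~4]{KV} without the eigenvalue density and without the minimization over eigenvalue exponents. Outage depends on only three log-determinants, and Gaussian elimination gives their joint law directly. Each pivot leaves a smaller problem of the same form, so the elimination traces a path through the integer points of a polygon. The cost of a point is the number of matrix entries not yet eliminated. These costs have a convex piecewise-linear interpolant, which is the required exponent. The point-to-point tradeoff is a special case of the argument and is not assumed. The only outside tools are the random coding bound and Fano's inequality.

Several of the ideas have precedents. Zheng and Tse \cite{ZT} interpreted the diversity at an integer multiplexing gain as the codimension of a set of low-rank matrices, and \cite{LVY} describes the corner points of the static tradeoff by ranks. For one matrix, repeated pivoting is the coordinate form of the resolution of determinantal varieties by blow-ups \cite{Vai,Joh}; see also \cite{KMN}. Recursive blow-ups give volume asymptotics in \cite{AW}, and pivoted QR factorization is used for DMT analysis in \cite{JV}. The contribution here is the simultaneous elimination of two overlapping matrices and the resulting proof. Our coding argument is the standard one, as in \cite{ZT,AES,KV}.

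Section~\ref{sec:model} fixes the model. Section~\ref{sec:joint} gives the joint law of the log-determinants, Section~\ref{sec:dmt} derives the DMT, and Section~\ref{sec:end} concludes. The two appendices complete the proofs.

\emph{Notations:} Logarithms have base $2$, $x\wedge y=\min\{x,y\}$ and $(x)^+=\max\{x,0\}$. We write $\|X\|_\infty$ for the largest modulus of an entry of $X$, $\|X\|_F$ for the Frobenius norm, and
\[
C(X)=\log\det(I+XX^\dagger).
\]
All three are $0$ for an empty matrix. Constants in $O(\cdot)$ depend only on the antenna numbers, and $g\asymp h$ means $g=O(h)$ and $h=O(g)$. The relation $g\dleq h$ means $\limsup_{\rho\to\infty}\log(g/h)/\log\rho\le0$, and $\dgeq$ and $\doteq$ are defined accordingly. The function $d_{m,n}$ is piecewise linear through the points $(i,(m-i)(n-i))$, $i=0,\dots,m\wedge n$, and is zero beyond $m\wedge n$. Finally, $\varphi(x,y)$ is $0$ for $x<y$ and $+\infty$ otherwise.

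\section{System Model}\label{sec:model}

The source, relay and destination have $m$, $k$ and $n$ antennas. The channel matrices $H_{SR}\in\mathbb C^{k\times m}$, $H_{SD}\in\mathbb C^{n\times m}$ and $H_{RD}\in\mathbb C^{n\times k}$ have independent $\mathcal{CN}(0,1)$ entries. They stay fixed over a block of $l$ channel uses and are known only at the respective receivers. Put
\[
M=[H_{SD}\ \ H_{RD}],\qquad p=m\wedge n,\qquad q=k\wedge n,\qquad t=m\wedge k .
\]
At SNR $\rho$, with source input $x_S$ and relay input $x_R$, the destination receives $\sqrt\rho\,(H_{SD}x_S+H_{RD}x_R)$ plus noise. While the relay listens, $x_R=0$ and the relay receives $\sqrt\rho\,H_{SR}x_S$ plus noise. All noise entries are independent $\mathcal{CN}(0,1)$.

Each of $\lceil2^{lR}\rceil$ equally likely messages has a source codeword of energy at most $ml$ and a relay codeword of energy at most $kl$. At multiplexing gain $r>0$ the rate is $R=r\log\rho$. At $r=0$ it is a fixed positive number.

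\subsection{The DDF protocol}

The fraction of the block that the relay needs in order to decode is
\begin{equation}\label{eq:f}
f=\min\Big\{1,\ \frac{R}{C(\sqrt\rho\,H_{SR})}\Big\}.
\end{equation}
The relay listens for $\hat l\ge fl$ channel uses, where $\hat l$ is a function of $H_{SR}$ that is known to the destination. If $\hat l<l$, it decodes and sends the last $l-\hat l$ columns of its own codeword for the decoded message. The optimal tradeoff will be attained with $\hat l/l$ arbitrarily close to $f$.

As in \cite{KV}, the block length grows first. Let $P_E^*(\rho)$ be the limit superior, as $l\to\infty$, of the infimum of the average error probability over such schemes. The optimal diversity order $d^*(r)$ is defined by $P_E^*(\rho)\doteq\rho^{-d^*(r)}$.

\section{Joint Distribution of the Log-Determinants}\label{sec:joint}

Define $z_\rho=(a_\rho,b_\rho,y_\rho)$ by
\[
a_\rho\log\rho=C(\sqrt\rho\,H_{SD}),\qquad
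(a_\rho+b_\rho)\log\rho=C(\sqrt\rho\,M),\qquad
y_\rho\log\rho=C(\sqrt\rho\,H_{SR}).
\]
Consider the polygon and the quadratic function
\begin{align*}
\mathcal P&=\{(a,b):\ 0\le a\le m,\ 0\le b\le k,\ a+b\le n\},\\
N(a,b)&=(m-a)(n-a)+(k-b)(n-a-b).
\end{align*}
The lines on which $a$, $b$ or $a+b$ is an integer cut $\mathcal P$ into triangles. Let $D$ be the function that equals $N$ at the integer points of $\mathcal P$ and is affine on each triangle. If $Q$ denotes the piecewise-linear interpolant of $x^2$ at the integers, then
\begin{equation}\label{eq:D}
D(a,b)=(m+k)n-(m+k+n)a-(k+n)b+\tfrac12\big[Q(a)+Q(b)+Q(a+b)\big].
\end{equation}
Indeed, the right side is affine on each triangle, and it becomes $N(a,b)$ when $Q(x)$ is replaced by $x^2$. Since $Q$ is convex, \emph{$D$ is convex}. Put
\[
\mathcal S=\mathcal P\times[0,t],\qquad \Lambda(a,b,y)=D(a,b)+d_{m,k}(y).
\]

\begin{thm}\label{thm:joint}
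\begin{enumerate}
\item[(i)] If $U$ is a neighborhood in $\mathbb R^3$ of a point $z\in\mathcal S$, then $\Pr\{z_\rho\in U\}\dgeq\rho^{-\Lambda(z)}$.
\item[(ii)] If $\mathcal K\subset\mathbb R^3$ is closed and meets $\mathcal S$, then $\Pr\{z_\rho\in\mathcal K\}\dleq\rho^{-\min_{\mathcal K\cap\mathcal S}\Lambda}$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}[Proof (Outline)]
Elimination on $\sqrt\rho\,M$ visits integer points $v_0,v_1,\dots$ of $\mathcal P$, and the sizes of its pivots define weights $\theta_s\ge0$ with sum $1$. The matrices with a given path and given weights have $(a_\rho,b_\rho)\approx\sum\theta_sv_s$, and their probability has exponent $\sum\theta_sN(v_s)$. This is at least $D(\sum\theta_sv_s)$ by convexity, with equality when the weights sit on one triangle. Appendix~\ref{app:joint} gives the full proof.
\end{IEEEproof}

\section{DMT of the DDF Protocol}\label{sec:dmt}

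We first compare $P_E^*$ with the probability of the outage event
\[
\mathcal O=\{J\le R\},\qquad J=f\,C(\sqrt\rho\,H_{SD})+(1-f)\,C(\sqrt\rho\,M),
\]
and then compute the exponent of that probability. Note that $C(\sqrt\rho\,H_{SD})\le C(\sqrt\rho\,M)$.

\subsection{Probability of codeword error}

\emph{Achievability.} We use Shannon's random coding bound \cite{Sh}: for $K$ independently drawn codewords and any $\gamma$, the mean error probability of maximum-likelihood decoding is at most $\Pr\{\imath\le\gamma\}+K2^{-\gamma}$, where $\imath$ is the information density. Below, $\imath$ is a sum of independent terms with at most two different laws. By the law of large numbers, the error therefore vanishes as $l\to\infty$ whenever the mutual information per block symbol has a limit greater than $R$.

Fix $0<\eta<1/2$. Draw both codebooks with independent $\mathcal{CN}(0,1-\eta)$ entries, and take $\hat l=\lceil f_\eta l\rceil$ with $f_\eta=1\wedge\frac{f}{1-2\eta}$. A codeword that exceeds its energy limit is sent as zero, an event of vanishing probability. Put $\rho'=(1-\eta)\rho$ and fix the channel. If $f_\eta<1$, concavity of the logarithm gives
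\[
f_\eta\,C(\sqrt{\rho'}H_{SR})\ge(1-\eta)f_\eta\,C(\sqrt\rho\,H_{SR})>R,
\]
so the relay errs with vanishing probability. Thus the destination errs with vanishing probability whenever
\[
J_\eta=f_\eta\,C(\sqrt{\rho'}H_{SD})+(1-f_\eta)\,C(\sqrt{\rho'}M)>R .
\]
Average over the channel, and choose codebooks that do at least as well as the ensemble. Bounded convergence gives $P_E^*\le\Pr\{J_\eta\le R\}$. Since $J_\eta\to J$ as $\eta\to0$, Fatou's lemma yields $P_E^*\le\Pr(\mathcal O)$.

\emph{Converse.} Fix any scheme and condition on the channel. Let $M_T=H_{SD}$ for $T\le\hat l$ and $M_T=M$ otherwise. Let $P_T$ be the expected total input energy at time $T$, so that $\sum_TP_T\le(m+k)l$. The input covariance at time $T$ is at most $P_TI$. By the Gaussian maximum-entropy bound, the mutual information $I_l$ between the message and the destination's signal satisfies
\begin{equation}\label{eq:conv}
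I_l\le\sum_{T=1}^lC(\sqrt{\rho P_T}\,M_T)
\le\sum_{T=1}^l\big[C(\sqrt\rho\,M_T)+n\log(1+P_T)\big]
\le l\big[J+n\log(1+m+k)\big].
\end{equation}
Fano's inequality bounds the error probability below by $1-(I_l+1)/(lR)$. With $c_0=1+n\log(1+m+k)$, this is at least $(1-1/l)/R$ when $J\le R-c_0$. We have proved the following.

\begin{thm}\label{thm:code}
$R^{-1}\Pr\{J\le R-c_0\}\le P_E^*\le\Pr(\mathcal O)$.
\end{thm}

\begin{rem}
The theorem also holds under the convention of \cite{KV}, where the codebooks are random and the inputs have identity covariance. The converse uses only expected energies, and the achievability proof works with unit variance and no energy limit.
\end{rem}

\subsection{SNR exponent of $\Pr(\mathcal O)$}

The tradeoff is stated in \cite{KV} through the function
\begin{align*}
F(\bar\alpha,\bar\beta,\bar\gamma)={}&\sum_{i=1}^p\big[(m+n-2i+1)\alpha_i-k(1-\alpha_i)^+\big]
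+\sum_{j=1}^q(k+n-2j+1)\beta_j\\
&+\sum_{j=1}^q\sum_{i=1}^{(n-j)\wedge m}(1-\alpha_i-\beta_j)^+
+\sum_{i=1}^t(k+m-2i+1)\gamma_i
\end{align*}
and the vectors $\phi_\alpha(x)$, $\phi_\beta(x)$, $\phi_\gamma(x)$. These have lengths $p$, $q$, $t$, and the $i$th entry of each is $(1-(x-i+1)^+)^+$.

\begin{thm}[{\cite[Theorem~4]{KV}}]\label{thm:main}
For all $m,k,n\ge1$ and $0\le r\le m\wedge n$,
\begin{equation}\label{eq:main}
d^*(r)=\min\big\{\hat d(r)+\varphi(r,t),\ d_{m,n}(r)+d_{k,m}(r)\big\},
\end{equation}
where, for $r<t$,
\begin{equation}\label{eq:dhat}
\hat d(r)=\min_{1\le i\le3}\ \inf_{y\in\mathcal R_i,\ b\in\mathcal B_i(y)}
F\Big(\phi_\alpha\big(r-b(1-\tfrac ry)\big),\phi_\beta(b),\phi_\gamma(y)\Big)
\end{equation}
and
\begin{align*}
\mathcal R_1&=\big(r,\tfrac{qr}{n-r}\big],&
\mathcal R_2&=\big(\tfrac{qr}{n-r},\tfrac{qr}{q-r}\big],&
\mathcal R_3&=\big(\tfrac{qr}{q-r},t\big],\\
\mathcal B_1(y)&=\big[0,\tfrac{y(n-r)}r\big],&
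\mathcal B_2(y)&=[0,q],&
\mathcal B_3(y)&=\big[0,\tfrac{ry}{y-r}\big].
\end{align*}
Moreover, $F(\phi_\alpha(a),\phi_\beta(b),\phi_\gamma(y))=\Lambda(a,b,y)$ on $\mathcal S$.
\end{thm}

As in the derivation in \cite{KV}, $y$ is confined to $(r,t]$, so each $\mathcal R_i$ is intersected with that interval. A fraction with denominator zero is read as $+\infty$, and so is the first term of \eqref{eq:main} when $r\ge t$.

\begin{IEEEproof}[Proof (Outline)]
By Theorems~\ref{thm:joint} and \ref{thm:code}, $d^*(r)$ is the minimum of $\Lambda$ over the outage region. The part $y\le r$ gives the second term of \eqref{eq:main}. In the part $y>r$, convexity of $D$ makes the outage constraint tight, which gives the first. Appendix~\ref{app:main} gives the full proof.
\end{IEEEproof}

\begin{ex}[The $(1,1,1)$ channel]
Here $\mathcal P$ is a single triangle and $D(a,b)=2-2a-b$. For $0<r<1$, the objective in \eqref{eq:dhat} is $3-2r-y+b(1-2r/y)$. If $y\ge2r$, it is at least $2(1-r)$. If $y<2r$, the bound $b\le y(1-r)/r$ shows that it is at least $1+y(1-2r)/r$. For $r\le1/2$ this is again at least $2(1-r)$. For $r>1/2$ its minimum is $(1-r)/r$, attained at $y=1$ and $b=(1-r)/r$. Hence $d^*(r)=\min\{2(1-r),(1-r)/r\}$, in agreement with \cite{AES}.
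\end{ex}

\section{Conclusion}\label{sec:end}

The DMT of the DDF protocol on the MIMO half-duplex relay channel follows from a volume-preserving elimination and the convexity of the function \eqref{eq:D}. The argument makes no use of unitary invariance. It needs only that the fading density is bounded, is bounded below on bounded sets, and has Gaussian tails. The same tradeoff therefore holds when each link has Rician fading with any nonsingular correlation among its entries.

\appendices

\section{Proof of Theorem~\ref{thm:joint}}\label{app:joint}

Since $C(X)$ is the sum of $\log(1+s^2)$ over the singular values $s$ of $X$, it is additive over diagonal blocks and unchanged by transposition or by permuting rows or columns. It changes by $O(1)$ when $X$ is multiplied on either side by a matrix $U$ such that $U$ and $U^{-1}$ have entries $O(1)$. Up to the final proof, this appendix also allows $k=0$.

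For an integer point $v=(i,j)\in\mathcal P$, an \emph{array of type $v$} is an L-shaped arrangement of complex numbers
\[
X=\begin{bmatrix}X_1&\\X_2&X_3\end{bmatrix},\qquad
X_1\in\mathbb C^{j\times(m-i)},\quad
X_2\in\mathbb C^{(n-i-j)\times(m-i)},\quad
X_3\in\mathbb C^{(n-i-j)\times(k-j)} .
\]
It has exactly $N(v)$ entries. Its two \emph{arms} are the overlapping matrices $A=\left[\begin{smallmatrix}X_1\\X_2\end{smallmatrix}\right]$ and $B=[X_2\ X_3]$, and we put
\[
\mathbf c(X)=\big(C(A),\ C(B)-C(A)\big).
\]
In particular, $\sqrt\rho\,M$ is an array of type $(0,0)$, with $\mathbf c(\sqrt\rho\,M)=(a_\rho,b_\rho)\log\rho$.

Assign to the blocks $X_1$, $X_2$, $X_3$ the \emph{steps} $(1,-1)$, $(1,0)$, $(0,1)$, respectively. The block with step $e$ is nonempty exactly when $v+e\in\mathcal P$.

\begin{lemma}[One pivot]\label{lem:pivot}
Fix a position in arrays of type $v$. Let $h$ be the entry there and $e$ the step of its block. On $\{h\ne0\}$ there is a volume-preserving bijection $X\mapsto(h,Y,X')$, where $Y$ is a list of $N(v)-N(v+e)-1$ entries of $X$ and $X'$ is an array of type $v+e$, with the following properties.
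\begin{enumerate}
\item[(a)] If $|h|=\|X\|_\infty$, then $\|X'\|_\infty\le2|h|$.
\item[(b)] If $\|Y\|_\infty$ and $\|X'\|_\infty$ are $O(|h|)$, then $\|X\|_\infty=O(|h|)$ and
\[
\mathbf c(X)=e\log(1+|h|^2)+\mathbf c(X')+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Leave the row and column of $h$ unchanged. Replace every other entry $x$ by
\begin{equation}\label{eq:shear}
x-x'x''/h ,
\end{equation}
where $x'$ lies in the row of $x$ and the column of $h$, and $x''$ lies in the row of $h$ and the column of $x$. Entries of the missing corner count as zero. This translates some coordinates by functions of the others, so it is a volume-preserving bijection.

Now delete the row and column of $h$ from each arm that contains $h$, and keep any other arm whole. The two resulting matrices are the arms $A'$, $B'$ of an array $X'$ of type $v+e$:
\begin{itemize}
\item If $h$ is in $X_2$, then $A'$ and $B'$ are the Schur complements of $h$ in $A$ and $B$. The type is $(i+1,j)$.
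\item If $h$ is in $X_3$, then $B'$ is the Schur complement of $h$ in $B$, and $A'$ arises from $A$ by subtracting multiples of the pivot row from other rows. The part of that row in $X_2$ now belongs only to $A'$, so it is moved to the top block. The type is $(i,j+1)$.
\item If $h$ is in $X_1$, the situation is transposed. Then $A'$ is a Schur complement, $B'$ arises from $B$ by column operations, and the part of the pivot column in $X_2$ is moved to the right block. The type is $(i+1,j-1)$.
\end{itemize}
Let $Y$ list the entries, other than $h$, that appear in neither $A'$ nor $B'$. They all lie in the row or column of $h$.

Property (a) is immediate from \eqref{eq:shear}. Under the hypothesis of (b), the row and column of $h$ are $O(|h|)$, because each of their entries appears in $(h,Y,X')$. Then \eqref{eq:shear} gives $\|X\|_\infty=O(|h|)$, and all multipliers $x'/h$ and $x''/h$ are $O(1)$. Row and column operations with these multipliers change $C$ by $O(1)$. Up to permutations, they turn an arm that contains $h$ into $\mathrm{diag}(h,A')$ or $\mathrm{diag}(h,B')$, and they turn any other arm into $A'$ or $B'$. So, to within $O(1)$, the value of $C$ drops by $\log(1+|h|^2)$ for each arm that contains $h$ and is unchanged for any other. This is the formula in (b).
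\end{IEEEproof}

A \emph{route} is a choice of $L\ge0$ successive pivot positions, starting from an array $X=X^{(0)}$ of type $v_0=(0,0)$. It produces pivots $h_s$, lists $Y_s$ and arrays $X^{(s)}$ of types $v_s$, for $1\le s\le L$. Every step increases $2i+j$, which is at most $2n$ on $\mathcal P$. Hence $L\le2n$, and there are $O(1)$ routes.

Let $\sigma\ge2$. Given a route and weights $\theta_0,\dots,\theta_L\ge0$ with sum $1$, define levels $\sqrt\sigma\ge u_1\ge\dots\ge u_L\ge1$ by
\[
u_s^2=\sigma^{\theta_s+\dots+\theta_L}.
\]
Every such sequence of levels arises from some weights. The corresponding \emph{cell} is the set of $X$ for which
\begin{equation}\label{eq:cell}
u_s\le|h_s|\le4^nu_s,\quad\|Y_s\|_\infty\le4^nu_s\quad(1\le s\le L),\qquad\|X^{(L)}\|_\infty\le1 .
\end{equation}

\begin{lemma}[Cells]\label{lem:cell}
The set $\{\|X\|_\infty\le\sqrt\sigma\}$ is covered by $O((\log\sigma)^{2n})$ cells. On every cell, $\|X\|_\infty=O(\sqrt\sigma)$ and
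\begin{equation}\label{eq:cv}
\mathbf c(X)=\Big(\sum_{s=0}^L\theta_sv_s\Big)\log\sigma+O(1),\qquad
\mathrm{vol}(\text{cell})\asymp\sigma^{N(v_0)-\sum_{s=0}^L\theta_sN(v_s)} .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Given $X$ with $\|X\|_\infty\le\sqrt\sigma$, always pivot on an entry of largest modulus, and stop when no entry has modulus greater than $1$. Let $u_s$ be the largest power of $2$ not exceeding $\min\{|h_1|,\dots,|h_s|\}$. By Lemma~\ref{lem:pivot}(a), $|h_{s+1}|\le2|h_s|$, so $u_s\le|h_s|\le2^su_s$. Also $\|Y_s\|_\infty\le|h_s|$. Thus \eqref{eq:cell} holds. Each $u_s$ takes $O(\log\sigma)$ values, which proves the covering statement.

On any cell, apply Lemma~\ref{lem:pivot}(b) for $s=L,L-1,\dots,1$ in turn. This is possible because the levels are ordered. It gives $\|X^{(s-1)}\|_\infty=O(u_s)$, and hence
\[
\mathbf c(X)=\sum_{s=1}^L(v_s-v_{s-1})\log u_s^2+O(1).
\]
In the volume-preserving coordinates $(h_1,Y_1,\dots,h_L,Y_L,X^{(L)})$, the cell is a product of annuli and discs. Therefore
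\[
\mathrm{vol}(\text{cell})\asymp\prod_{s=1}^Lu_s^{2(N(v_{s-1})-N(v_s))}.
\]
Substituting the definition of $u_s$ and telescoping gives \eqref{eq:cv}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:joint}]
The array $X=\sqrt\rho\,M$ has density $(\pi\rho)^{-N(v_0)}\exp(-\|X\|_F^2/\rho)$. The independent matrix $\sqrt\rho\,H_{SR}$ is an array of type $(0,0)$ for the triple $(m,0,k)$. For that triple the polygon is the segment $[0,t]\times\{0\}$, and \eqref{eq:D} reduces to $d_{m,k}$. So Lemma~\ref{lem:cell} applies to both arrays.

(i) Let $z=(a,b,y)$. The vertices of a triangle of $\mathcal P$ containing $(a,b)$ form a sequence of steps, either
\[
(i,j)\to(i,j+1)\to(i+1,j)\qquad\text{or}\qquad(i,j+1)\to(i+1,j)\to(i+1,j+1).
\]
The first vertex is reached from $(0,0)$ inside $\mathcal P$ by steps $(1,0)$ and $(0,1)$. Take a route along this path. Give the last three points the barycentric coordinates of $(a,b)$ as weights, and give the others weight zero. Then $\sum\theta_sv_s=(a,b)$ and $\sum\theta_sN(v_s)=D(a,b)$.

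Take $\sigma=\rho$. On the cell the density is $\asymp\rho^{-N(v_0)}$. By \eqref{eq:cv}, the cell has probability $\asymp\rho^{-D(a,b)}$, and on it $(a_\rho,b_\rho)=(a,b)+O(1/\log\rho)$. Treat $H_{SR}$ in the same way, with a unit interval containing $y$ in place of the triangle, and multiply the two probabilities.

(ii) Take $\sigma=\rho(\log\rho)^2$, so that $\log\sigma/\log\rho\to1$. Outside an event of probability $O(e^{-(\log\rho)^2})$, all entries of both arrays have modulus at most $\sqrt\sigma$. The remaining outcomes are covered by $\rho^{o(1)}$ products of two cells. All the $o(1)$ terms below are uniform over these products.

By \eqref{eq:cv}, each product has a point $z\in\mathcal S$ such that $z_\rho=z+o(1)$ on it. The density of $X$ is at most $\rho^{-N(v_0)}$, and Jensen's inequality gives
\[
\sum\theta_sN(v_s)=\sum\theta_sD(v_s)\ge D\Big(\sum\theta_sv_s\Big).
\]
The same holds for the second array, so the product has probability at most $\rho^{-\Lambda(z)+o(1)}$. If it meets $\{z_\rho\in\mathcal K\}$, then $z$ is within $o(1)$ of $\mathcal K$. Since $\mathcal S$ is compact and $\Lambda$ is continuous, this forces $\Lambda(z)\ge\min_{\mathcal K\cap\mathcal S}\Lambda-o(1)$. Summing over the products proves (ii).
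\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

{\bf Step 1: The exponent for $r>0$.} By \eqref{eq:f}, $J=\Gamma(z_\rho)\log\rho$, where
\[
\Gamma(a,b,y)=a+b\Big(1-\frac r{\max\{y,r\}}\Big)
\]
is continuous. Let $\Omega=\{z\in\mathcal S:\Gamma(z)\le r\}$. Theorems~\ref{thm:code} and \ref{thm:joint}(ii) give $P_E^*\le\Pr(\mathcal O)\dleq\rho^{-\min_\Omega\Lambda}$.

Conversely, let $z\in\Omega$ and $0<\lambda<1$. Then $\lambda z\in\mathcal S$ and $\Gamma(\lambda z)\le\lambda\Gamma(z)<r$. For large $\rho$, we therefore have $J\le R-c_0$ whenever $z_\rho$ lies in a small fixed neighborhood of $\lambda z$. Theorems~\ref{thm:code} and \ref{thm:joint}(i) give $P_E^*\dgeq\rho^{-\Lambda(\lambda z)}$. Letting $\lambda\to1$, we obtain $d^*(r)=\min_\Omega\Lambda$.

{\bf Step 2: The minimization.} The function $D(a,b)-d_{m,n}(a)$ is affine on each triangle and equals $(k-b)(n-a-b)$ at integer points. So it is nonnegative on $\mathcal P$ and vanishes where $b=k\wedge(n-a)$. Hence
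\begin{equation}\label{eq:minb}
\min_{b:\,(a,b)\in\mathcal P}D(a,b)=d_{m,n}(a),\qquad0\le a\le p .
\end{equation}
On the part of $\Omega$ with $y\le r$, the constraint is $a\le r$. By \eqref{eq:minb}, the minimum of $\Lambda$ there is $d_{m,n}(r)+d_{k,m}(r)$.

The part with $y>r$ is empty when $r\ge t$, which accounts for $\varphi(r,t)$. Otherwise fix $y\in(r,t]$. The constraint is then $a+b(1-r/y)\le r$. At the point $(p,\,k\wedge(n-p))$ of $\mathcal P$ we have $D=0$, and the left side of the constraint is at least $p\ge r$. Move from any feasible $(a,b)$ toward this point until the constraint is tight. Since $D$ is convex and nonnegative, its value does not increase. We may thus take $a=r-b(1-r/y)$.

On this line, the conditions $a+b\le n$ and $a\ge0$ read $b\le y(n-r)/r$ and $b\le ry/(y-r)$. Together they force $b\le n$, and $a\le r\le m$ is automatic for $b\ge0$. So $(a,b)\in\mathcal P$ exactly when
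\[
0\le b\le\min\Big\{\frac{y(n-r)}r,\ q,\ \frac{ry}{y-r}\Big\}.
\]
The first of the three bounds is at most $q$ exactly when $y\le qr/(n-r)$. The third is less than $q$ exactly when $y>qr/(q-r)$. Since $q\le n$, the $i$th bound is the smallest on $\mathcal R_i$. This proves \eqref{eq:main} and \eqref{eq:dhat} for $r>0$, with $\Lambda$ as the objective.

{\bf Step 3: The objective equals $F$.} The last sum in $F$, evaluated at $\phi_\gamma(y)$, telescopes to $d_{m,k}(y)$. Let $E(a,b)$ be the rest of $F$, evaluated at $\phi_\alpha(a)$ and $\phi_\beta(b)$. At an integer point of $\mathcal P$, the first $a$ of the $\alpha_i$ and the first $b$ of the $\beta_j$ are $0$, and the others are $1$. There
\[
E(a,b)=(m-a)(n-a)-ka+(k-b)(n-b)+ab=N(a,b).
\]
On a square $[i-1,i]\times[j-1,j]$, only $\alpha_i=i-a$ and $\beta_j=j-b$ vary, and all other entries are $0$ or $1$. The only term of $E$ that can fail to be affine is $(1-\alpha_i-\beta_j)^+=(a+b-i-j+1)^+$, which is affine on each of the two triangles of the square. Hence $E=D$ on $\mathcal P$.

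{\bf Step 4: The endpoint $r=0$.} Here $\mathcal R_3=(0,t]$ and $\mathcal B_3(y)=\{0\}$, so the right side of \eqref{eq:main} is $\min\{(m+k)n,\ m(n+k)\}$. For a constant $\delta>0$, let
\[
\mathcal E_\delta=\{\rho\|M\|_F^2\le\delta\}\ \cup\ \{\rho\|H_{SD}\|_F^2\le\delta,\ \rho\|H_{SR}\|_F^2\le\delta\}.
\]
Counting entries shows that $\Pr(\mathcal E_\delta)$ has exactly this exponent. We use the inequalities $\log(1+\|X\|_F^2)\le C(X)\le\|X\|_F^2\log e$.

In outage, $C(\sqrt\rho\,H_{SD})\le R$. In addition, either $C(\sqrt\rho\,H_{SR})\le2R$, or $f<1/2$ and then $C(\sqrt\rho\,M)\le2R$. Thus $P_E^*\le\Pr(\mathcal O)\le\Pr(\mathcal E_\delta)$ for $\delta=2^{2R}$.

Now take $\delta=R/(2(m+k)\log e)$. On the second event in $\mathcal E_\delta$ we have $f=1$, so $\rho\|M_T\|_F^2\le\delta$ for every $T$ on all of $\mathcal E_\delta$. The first inequality in \eqref{eq:conv} gives $I_l\le lR/2$, and Fano's inequality gives $P_E^*\ge\frac12\Pr(\mathcal E_\delta)$. This completes the proof.\hfill$\blacksquare$

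\end{document}
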